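# A short proof that complements of convex domains are superheavy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishikawa proved that if $c_1=\kappa\omega$ on $\pi_2(M)$ with $\kappa\le 0$, then the complement of any family of disjointly embedded convex open subsets of $\mathbb R^{2n}$ is superheavy. We give a short proof, the same for all $\kappa\le0$. It differentiates the spectral invariant $c(sH)$ in $s$ for one explicit function $H$. It also bounds spectral invariants by the capacity of an enclosing cylinder.

## 1. Introduction

Let $(M^{2n},\omega)$ be a closed connected symplectic manifold. For a non-zero idempotent $e\in QH_{2n}(M,\omega)$, let $c(e;\cdot)$ be the Oh–Schwarz spectral invariant, and put
$$\zeta(e;F)=\lim_{m\to\infty}\frac{c(e;mF)}{m},\qquad F\in C(M).$$
Following Entov and Polterovich [EP], a closed set $X\subset M$ is *$e$-superheavy* if $\zeta(e;F)\le\max_XF$ for all $F\in C(M)$. We write $c=c([M];\cdot)$.

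Throughout, we assume:

> $c_1=\kappa\,\omega$ on $\pi_2(M)$ for some $\kappa\le0$. The $U_j$ are convex open subsets of $(\mathbb R^{2n},\omega_0)=\mathbb C^n$, symplectically embedded in $M$ with disjoint images, and $X=M\setminus\bigsqcup_jU_j$.

We identify each $U_j$ with its image. The family may be infinite, the $U_j$ need not be bounded or have smooth boundary, and $\omega(\pi_2(M))$ may be dense in $\mathbb R$.

**Theorem 1** (Ishikawa [Is, Theorem 1.1]). *The set $X$ is superheavy with respect to every non-zero idempotent.*

We deduce this from the following bound.

**Theorem 2.** *Suppose that $0\in U_j\subset\{\pi|z_1|^2<a\}$ for all $j$, where $a>0$. Then $c(F)\le a$ for every continuous $F:S^1\times M\to\mathbb R$ with $F\le0$ on $S^1\times X$.*

### Previous work

Uniform bounds on $c$ for Hamiltonians supported in disjoint domains were proved by Polterovich [Po] in the aspherical case. Seyfaddini [Se] proved them for small displaceable balls in positively or negatively monotone manifolds. The case of surfaces in Theorem 1 is due to Kawasaki for the torus (see [Is]) and to Humilière, Le Roux and Seyfaddini [HLS] in general.

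Ishikawa obtained Theorem 1 from a curvature-dependent bound for strictly convex domains. His proof estimates indices of degenerate orbits and treats $\kappa=0$ and $\kappa<0$ separately.

Tanny [Ta, Theorem 6] later extended the uniform bound to portable Liouville domains with dynamically convex incompressible boundary. Her constant is at least as good as ours where it applies. Her hypothesis is $\omega=\lambda c_1$ on $\pi_2(M)$, which excludes the case where $c_1$ vanishes on $\pi_2(M)$ and $\omega$ does not. When $c_1$ vanishes on $\pi_2(M)$, Mak, Sun and Varolgunes [MSV] give a criterion for superheaviness in terms of relative symplectic cohomology. To our knowledge, Ishikawa's is the only published proof of the whole of Theorem 1.

### What is new

The contribution is the proof. As in [Is], we dominate $F$ by a model Hamiltonian and compare action with index. Two changes remove most of the work.

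1. **We differentiate along the ray $sH$.** After a perturbation, the derivative of $c(sH)$ is the mean of $H$ on an orbit carrying $c(sH)$. Orbits in $\{H\le0\}$ therefore cannot make $c(sH)$ grow. We put the entire cut-off in that region and never compute an action or an index there.

2. **We take $H$ to be a concave quadratic minus the square of a convex function** on $\{H>0\}$. For $s\ge1$, an orbit in this region, capped inside its chart, has action at least $\max sH$ and index at least $n+2$. Since $\kappa\le0$, a recapping that lowers the index cannot lower the action, and it must change the action. So no such orbit carries $c(sH)$.

Thus $c(sH)$ does not increase after $s=1$. Sections 3 and 4 give the complete argument, and no result of [Is] is used.

## 2. Conventions and standard facts

Let $S^1=\mathbb R/\mathbb Z$. Define $X_G$ by $\iota_{X_G}\omega=-dG$, and let $\phi_G^t$ be its flow. In $\mathbb C^n$ we have $X_G=J\nabla G$, where $J$ is multiplication by $i$. A smooth $G:S^1\times M\to\mathbb R$ is *nondegenerate* if the graph of $\phi_G^1$ is transverse to the diagonal.

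A one-periodic orbit $x$ with a capping disc $u$ has action
$$\mathcal A_G(x,u)=\int_0^1G_t(x(t))\,dt-\int u^*\omega .$$
If $G$ is nondegenerate, it also has a Conley–Zehnder index $\mu(x,u)$. This is the index of the linearized flow in the trivialization given by $u$. We choose the sign so that a maximum of a $C^2$-small Morse function has index $n$.

We use three properties of spectral invariants, valid on every closed symplectic manifold [Sc, Oh1, Us].

* **(S1)** $c(0)=0$, and $c(F)-c(G)\le\max(F-G)$ for all continuous $F,G$.
* **(S2)** Every nondegenerate $G$ has a *carrier*: a capped orbit $(x,u)$ with $\mathcal A_G(x,u)=c(G)$ and $\mu(x,u)=n$.
* **(S3)** $c(e;F)\le c(e;0)+c(F)$.

These are normalization and monotonicity, nondegenerate spectrality, and a case of the triangle inequality.

We also use three textbook properties of the index [RS, Sa]. Let $\Phi$ solve $\dot\Phi=JS(t)\Phi$ with $\Phi(0)=I$ and $S(t)$ symmetric, and suppose $\det(\Phi(1)-I)\neq0$.

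* **(I1)** If $S(t)$ is negative definite for all $t$, then $\mu(\Phi)\ge n$. Indeed, the crossing formula defining the index then reads $\mu(\Phi)=n+\sum_{0<t<1}\dim\ker(\Phi(t)-I)$.
* **(I2)** For the loop $R(t)=\operatorname{diag}(e^{2\pi it},1,\dots,1)$, we have $\mu(R\Phi)=\mu(\Phi)-2$.
* **(I3)** Attaching a sphere $B$ to a capping changes the index by $-2c_1(B)$.

Attaching $B$ changes the action by $-\omega(B)$. So for any two cappings $u,v$ of one orbit,
$$\mu(x,v)-\mu(x,u)=2\kappa\,\bigl(\mathcal A_G(x,v)-\mathcal A_G(x,u)\bigr).\tag{1}$$

## 3. The derivative of the spectral invariant

Differentiating a min-max value in a parameter is a familiar device; see Struwe [St] and, for spectral invariants, Oh [Oh2] and Irie [Ir]. We prove the version we need. It holds on any closed symplectic manifold.

**Lemma.** *Let $H\in C^\infty(M)$ and $T>1$. There are arbitrarily $C^2$-small $P\in C^\infty(S^1\times M)$ with the following property. For almost every $s\in[1,T]$, the Hamiltonian $sH+P$ is nondegenerate, and each of its carriers $(x,u)$ satisfies*
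$$\frac{d}{ds}\,c(sH+P)=\int_0^1H(x(t))\,dt .$$

*Proof.* We first choose $P$. For each $s$ and each $y\in M$, the map $P\mapsto\phi^1_{sH+P}(y)$ has surjective derivative at $P=0$. To see this, take any $Q\in C^\infty(M)$ and a bump function $\beta$ on $(0,1)$ of integral $1$. For $P_t=\beta(t)\,Q\circ\phi_{sH}^{-t}$ we have $\phi^1_{sH+\tau P}=\phi^1_{sH}\circ\phi_Q^\tau$, and $X_Q(y)$ is arbitrary.

Since $[1,T]\times M$ is compact, all these maps are submersions on a small ball about $0$ in one finite-dimensional space of Hamiltonians. By Sard's theorem, for each $s$, almost every $P$ in this ball makes $sH+P$ nondegenerate. The degenerate pairs $(s,P)$ form a closed set, so Fubini's theorem applies: for almost every $P$, the Hamiltonian $sH+P$ is nondegenerate for almost every $s$. Fix such a $P$.

By the implicit function theorem, nondegenerate orbits continue smoothly and locally uniquely in $s$. As $\mathbb R\times M$ is second countable and $\pi_2(M)$ is countable, the nondegenerate capped orbits lie, up to homotopy of cappings, on countably many smooth families $(x_s^i,u_s^i)$ defined over open intervals. Let $A_i(s)$ be their actions. Orbits are critical points of the action functional, so
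$$A_i'(s)=\int_0^1H(x^i_s(t))\,dt .$$

By (S1), $\gamma(s)=c(sH+P)$ is Lipschitz. Discard the null set of $s$ where $sH+P$ is degenerate or $\gamma$ is not differentiable. Discard also the isolated points of each set $\{s:\gamma(s)=A_i(s)\}$, which are countable in number. At any remaining $s$, a carrier lies on some family $i$, and $\gamma=A_i$ at $s$ and at other points converging to $s$. Hence $\gamma'(s)=A_i'(s)$. ∎

## 4. Proofs of the theorems

### Proof of Theorem 2

Fix $\delta>0$, and let $K=\{y\in M:\max_tF(t,y)\ge\delta\}$. This compact set is covered by the disjoint open sets $U_j$. So it meets only finitely many of them, each in a compact set. We keep only those $U_j$.

**Step 1. The function $H$.** Let $C_j\subset U_j$ be the convex hull of $\{0\}\cup(K\cap U_j)$, which is compact. Choose $r>0$ so that the closed $3r$-neighbourhood $D_j$ of $C_j$ lies in $U_j$ for each $j$.

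Convolve the convex function $\max(\operatorname{dist}(\cdot,C_j)-r,\,0)$ with a smooth probability density supported in the $r$-ball. The result is smooth, convex and nonnegative. It vanishes on $C_j$ and is at least $r$ outside $D_j$. Let $k_j$ be a positive multiple of it with $k_j^2\ge a+1$ outside $D_j$, and set
$$g_j(z)=a-\pi|z_1|^2-\varepsilon|z|^2-k_j(z)^2 .$$
Here $\varepsilon>0$ is so small that $g_j>0$ on $C_j$ for each $j$. We have $g_j\le a$ everywhere and $g_j\le-1$ outside $D_j$.

Let $\Pi$ be the orthogonal projection onto the $z_1$-line. The function $k_j^2$ is convex. Also $z\cdot\nabla k_j\ge k_j$, because $k_j$ is convex and $k_j(0)=0$. Therefore
$$D^2g_j\le-2\pi\Pi-2\varepsilon I,\qquad g_j-\tfrac12\,z\cdot\nabla g_j=a+k_j\,(z\cdot\nabla k_j-k_j)\ge a.\tag{2}$$

Choose $T>1$ with $F\le Tg_j$ on $S^1\times C_j$ for each $j$. Choose a smooth nondecreasing $\chi:\mathbb R\to[-\delta/T,\infty)$ that is the identity on $[0,\infty)$ and constant on $(-\infty,-1]$. Define
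$$H=\chi\circ g_j\ \text{ on }U_j,\qquad H=\chi(-1)\ \text{ elsewhere}.$$
Then $H$ is smooth on $M$ and $H\le a$. The set $W=\{H>0\}$ lies in the compact set $\bigcup_jD_j$, and $H=g_j$ on $W\cap U_j$. On $K$ we have $F\le TH$. Off $K$ we have $F<\delta$ and $TH\ge-\delta$. Thus
$$F\le TH+2\delta.\tag{3}$$

Now fix $\eta\in(0,\varepsilon)$ with $3|\kappa|\eta<1$. Take $P$ from the Lemma, so small that for all $t$
$$|P_t|,\ |dH(X_{P_t})|\le\eta\ \text{ on }M,\qquad |z\cdot\nabla P_t|,\ \|D^2P_t\|\le\eta\ \text{ on }W .$$

**Step 2. If $s\ge1$ and $G=sH+P$ is nondegenerate, no carrier of $G$ has its orbit contained in $W$.**

Suppose $(x,u)$ is such a carrier. The loop $x$ lies in a single $U_j$. Let $v$ be a capping of $x$ inside $U_j$.

*Action.* By Stokes' theorem,
$$\int v^*\omega=\tfrac12\int_0^1Jx\cdot\dot x\,dt=\tfrac12\int_0^1x\cdot\nabla G_t(x)\,dt.$$
So (2) gives $\mathcal A_G(x,v)\ge sa-2\eta$. By (S1), $\mathcal A_G(x,u)=c(G)\le\max G\le sa+\eta$. Hence
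$$\mathcal A_G(x,v)-\mathcal A_G(x,u)\ge-3\eta .$$

*Index.* In the chart $U_j$, the linearized flow along $x$ solves $\dot\Phi=JS\Phi$ with $S(t)=D^2G_t(x(t))$. By (2), $S+2\pi\Pi$ is negative definite. The loop $R(t)=e^{2\pi tJ\Pi}$ of (I2) is unitary and commutes with $\Pi$, so
$$\frac{d}{dt}(R\Phi)=J\,\bigl[R\,(S+2\pi\Pi)\,R^{-1}\bigr]\,R\Phi .$$
The matrix in brackets is negative definite. By (I1) and (I2),
$$\mu(x,v)=\mu(\Phi)=\mu(R\Phi)+2\ge n+2 .$$

Since $\mu(x,u)=n$ and $\kappa\le0$, identity (1) now gives the contradiction
$$2\le\mu(x,v)-\mu(x,u)=2\kappa\,\bigl(\mathcal A_G(x,v)-\mathcal A_G(x,u)\bigr)\le6|\kappa|\eta<2 .$$

**Step 3. Integration.** Along an orbit $x$ of $sH+P$,
$$\Bigl|\frac d{dt}H(x(t))\Bigr|=|dH(X_{P_t})|\le\eta.$$
By Step 2, the orbit of a carrier meets $\{H\le0\}$, so $H\le\eta$ along all of it. By the Lemma, the Lipschitz function $\gamma(s)=c(sH+P)$ satisfies $\gamma'\le\eta$ almost everywhere on $[1,T]$. Also $\gamma(1)\le a+\eta$ by (S1). Hence $\gamma(T)\le a+T\eta$, and (3) and (S1) give
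$$c(F)\le\gamma(T)+\eta+2\delta\le a+(T+1)\eta+2\delta .$$
Let $\eta\to0$, and then $\delta\to0$. ∎

### Proof of Theorem 1

Let $F\in C(M)$ and $b>\max_XF$. The compact set $\{F\ge b\}$ is covered by finitely many $U_j$ and meets each in a compact set. Translate their coordinates so that each contains $0$, and intersect each with the ball $\{\pi|z|^2<a\}$. For large $a$, the resulting convex open sets still cover $\{F\ge b\}$.

Theorem 2, applied to these sets, gives $c(m(F-b))\le a$ for every $m>0$. By (S3) and (S1),
$$c(e;mF)\le c(e;0)+mb+a .$$
Dividing by $m$ and letting $m\to\infty$ gives $\zeta(e;F)\le b$. Now let $b\downarrow\max_XF$. ∎

## 5. Comparison with the original proof

Both proofs use (S1)–(S3) and a generic one-parameter family of Hamiltonians. The following parts of [Is] are no longer needed:

* the index of degenerate paths, its semicontinuity, and the comparison lemma obtained from spectral flow (§3, through Lemma 3.3);
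* the estimate of the change in index under reparametrization of a Hamiltonian (Lemma 3.7 and Corollary 3.8);
* the exhaustion by strictly convex domains, the Hessian of the squared gauge function, and the action estimate for its mollification (Lemmas 4.1–4.3), which are replaced by the formula for $g_j$ and (2);
* the separate treatment of $\kappa=0$ and $\kappa<0$ (proof of Proposition 4.5).

Theorem 2 also implies Ishikawa's quantitative upper bound for $\kappa\le0$ [Is, Proposition 4.5]. His constant for a domain is the infimum of the numbers $2\pi/\sigma$ such that, in some strictly convex model $V\ni0$ of the domain, the squared gauge function $f$ satisfies $D^2f>\sigma\Pi_L$ away from $0$. Here $\Pi_L$ is the projection onto a complex line $L$. By Euler's identity,
$$2f(z)=D^2f(z)(z,z)>\sigma|\Pi_Lz|^2\qquad(z\ne0).$$
So after a unitary change of coordinates, $V=\{f<1\}\subset\{\pi|z_1|^2<2\pi/\sigma\}$, and Theorem 2 applies. We do not treat the separate results of [Is] for $\kappa>0$.
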